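\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Quadratically split exceptional groups]{Quadratically split exceptional groups
over $p$-adic surfaces and over threefolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $\neq 2,3$ such that quadratic forms in $17$ variables
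are isotropic over $F$ and over its quadratic extensions. We show that the $F$-groups of types
$\sE_6$, $\sE_7$, $\sE_8$ that split over a quadratic extension are classified, within an inner
class, by the Tits class and the Rost invariant, although $H^4(F,\Z/2\Z)$ need not vanish.
We deduce the finiteness conjectures on good reduction and on the genus for these groups over
function fields of $p$-adic surfaces ($p$ odd) and of three-dimensional conic bundles over
finite fields of characteristic $>3$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $K=k(X)$ be the function field of a smooth geometrically integral variety, and let $V=V(X)$
be the set of discrete valuations of $K$ given by the prime divisors of $X$. An absolutely almost
simple simply connected $K$-group $G$ has \emph{good reduction} at $v\in V$ if $G\times_K K_v$
extends to a reductive group scheme over the valuation ring of the completion $K_v$. Its
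\emph{genus} $\gen_K(G)$ consists of the isomorphism classes of inner forms of $G$ with the same
isomorphism classes of maximal $K$-tori as $G$. For $k$ finite (of good characteristic) or
$p$-adic, the Finiteness Conjectures of Chernousov, A.~Rapinchuk and I.~Rapinchuk predict that
only finitely many groups of each type have good reduction at all $v\in V$. The genus is
conjectured to be finite over finitely generated fields. See \cite[Conjectures 5.7 and 8.10]{RR}
and \cite[\S1]{IR}.

We call a group \emph{quadratically split} if it splits over some extension of degree at most
two. The extension may depend on the group, and no restriction is placed on its ramification.
Our aim is to establish the conjectures for quadratically split groups of type $\sE$ over two
classes of fields of cohomological dimension four.

\medskip

\noindent {\bf Theorem 1.} {\it Assume that either

\smallskip

{\rm (i)} $X$ is a surface over a finite extension $k$ of $\Q_p$, with $p$ odd; or

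{\rm (ii)} $X$ is a threefold over a finite field $k$ of characteristic $>3$, birational to a
conic bundle over a surface {\rm (}for instance, $K=k(x,y,z)${\rm )}.

\smallskip

\noindent Then the quadratically split $K$-groups of types $\sE_6$, $\sE_7$, $\sE_8$ with good
reduction at all $v\in V$ form finitely many isomorphism classes. Moreover, every quadratically
split $K$-group of one of these types has finite genus.}

\medskip

In case (i), I.~Rapinchuk \cite[Theorem 1.4]{IR} proved the finiteness of forms with good
reduction for spinor groups, for special unitary groups of hermitian forms over a fixed
quadratic extension, for type $\mathsf{G}_2$, and for quadratically split groups of type
$\mathsf{F}_4$. Applications to the genus are given in \cite[Theorem 1.6]{IR}. Earlier results
for these groups, mostly over two-dimensional global fields, are in \cite{CRR2} and \cite{CRR3}.
None of these finiteness theorems covers a group of type $\sE$.

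The obstacle is the lack of a classification. The study of quadratically split groups goes back
to Weisfeiler \cite{We}, and the problem of classifying them by cohomological or Witt ring
invariants is raised in \cite[\S1]{IR}. We solve it in type $\sE$ for the fields $F$ that satisfy
the following condition.

\medskip

\noindent (U) Every quadratic form of dimension $>16$ over an extension of $F$ of degree
$\leqslant 2$ is isotropic.

\medskip

\noindent All $C_4$-fields satisfy (U), and so do function fields of $p$-adic surfaces, by a
theorem of Leep \cite{Le}. We write $H^i(F)=H^i(F,\Z/2\Z)$. We let $R_G$ denote the Rost
invariant of $G$, and $G_\xi$ the twist of $G$ by a cocycle $\xi$.

\medskip

\noindent {\bf Theorem 2.} {\it Let $F$ be a field of characteristic $\neq 2,3$ satisfying
{\rm (U)}.

\smallskip

{\rm (a)} Let $G$ be an $F$-group of type ${}^2\sE_6$, $\sE_7$ or $\sE_8$ that splits over a
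quadratic extension $L$. Then the Rost invariant is a bijection
$$
R_G\colon H^1(L/F,G)\longrightarrow \ker\big(H^3(F)\to H^3(L)\big).
$$

{\rm (b)} Let $G$ and $G'$ be quadratically split $F$-groups of type $\sE_6$, $\sE_7$ or $\sE_8$.
If $G'\simeq G_\xi$ for some $\xi\in Z^1(F,G)$ with $R_G(\xi)=0$, then $G'\simeq G$.

\smallskip

\noindent In particular, quadratically split groups of type $\sE_8$ correspond bijectively to the
elements of $H^3(F)$ that vanish over some extension of degree $\leqslant 2$.}

\medskip

The closest earlier results concern the kernel of $R_G$ for \emph{quasi-split} $G$. That kernel
is trivial in types $\sE_6$ and $\sE_7$, by Garibaldi \cite{Ga} and Chernousov \cite{Ch1}. In
type $\sE_8$ it was studied by Garibaldi and Semenov \cite{GS}. For fields of cohomological
dimension $\leqslant 2$, see Gille \cite{Gi3}. Injectivity requires control of the kernel for the
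twisted forms as well.

Theorem 2 also bounds the number of forms. Let $H^i(K)_V$ be the subgroup of $H^i(K)$ of classes
with trivial residue at every $v\in V$, and set $n_i=|H^i(K)_V|$.

\medskip

\noindent {\bf Theorem 3.} {\it Let $X$ be a surface over a $p$-adic field, or a threefold over a
finite field of characteristic $>3$, and assume that $n_3$ is finite. The number of isomorphism
classes of quadratically split $K$-groups with good reduction at all $v\in V$ is at most
$n_1n_3$ in type $\sE_6$ and at most $n_3$ in type $\sE_8$. In type $\sE_7$ it is finite, and it
is at most $n_2n_3^2$ if $\Pic(X)=2\Pic(X)$.}

\medskip

The proof of Theorem 2 runs as follows. A torsor split by $L$ reduces to a product of norm one
tori, and we encode it by a diagonal hermitian form of rank $7$, $8$ or $9$. Since $H^4(F)$ may be
nonzero, the Rost invariant does not determine this form. Under (U), however, two forms with the
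same invariant differ by rescaling a subform of rank four (\S\S\ref{S:Herm}--\ref{S:Pf2}). The
main point is that this rescaling does not change the torsor. It is induced either from a root
subgroup $\SL_1(Q)$ or from the center of a subgroup of type $\mathsf{D}_5$, and in the second
case we remove it with the norm principle for spinor norms (\S\ref{S:Steps}).

The description by tori and structure constants in \S\ref{S:Tori} is Weisfeiler's \cite{We}. Its
use for the Rost invariant and the modifications inside root subgroups come from Chernousov
\cite{Ch1}, \cite{Ch2}. The passage from a classification to finiteness through unramified
cohomology and the Picard group follows the method of \cite{CRR1} and \cite{CRR2}.

We do not prove the Finiteness Conjectures for groups that are not quadratically split. For
dyadic surfaces, and for threefolds other than those in (ii), our result is conditional on the
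finiteness of $n_3$. The examples in \S\ref{S:Ex} show that Theorem 2 fails in type $\mathsf{A}$,
and that $16$ cannot be replaced by $32$ in (U).

\medskip

\noindent {\bf Notations and conventions.} From now on, fields have characteristic $\neq 2,3$.
The field $F$ is assumed infinite, as Theorem 2 for finite fields follows from Lang's theorem.
A group ``of type $\sE$'' is an absolutely almost simple simply connected group of type $\sE_6$,
$\sE_7$ or $\sE_8$.

We write $(a,b)$ for a quaternion algebra and for its Brauer class, and $(a,b,c)\in H^3(F)$ for
the cup product. Recall that $(a,b,c)=0$ if and only if $c$ is a reduced norm from $(a,b)$. By the
Merkurjev--Suslin theorem, $H^3(F)$ is the $2$-torsion of $H^3(F,\Q/\Z(2))$.

Let $I^n$ be the $n$th power of the fundamental ideal of the Witt ring of $F$. We use three
standard facts (cf.\ \cite{EKM}). The Arason invariant $e_3\colon I^3\to H^3(F)$ has kernel $I^4$.
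A form in $I^4$ of dimension $<16$ is hyperbolic (Arason--Pfister). An anisotropic form that
becomes hyperbolic over the function field of an anisotropic Pfister form is a multiple of that
Pfister form.

\section{Admissible tori and the Rost invariant}\label{S:Tori}

\subsection*{Properties of the Rost invariant}
For the construction of $R_G\colon H^1(F,G)\to H^3(F,\Q/\Z(2))$ we refer to \cite{GMS}. It
commutes with field extensions and has the following properties.

\smallskip

\noindent (R1) If $G$ is simply laced and $H\subset G$ is an absolutely almost simple simply
connected $F$-subgroup generated by root subgroups, then $R_G$ restricts to $R_H$. Indeed, the
Dynkin index of the inclusion is $1$.

\noindent (R2) For a quaternion algebra $Q$, we have
$H^1(F,\SL_1(Q))=F^\times/\Nrd(Q^\times)$, and the Rost invariant of $x$ is $[Q]\cup(x)$.

\noindent (R3) The twisting bijection $\tau_\xi\colon H^1(F,G_\xi)\to H^1(F,G)$ satisfies
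$R_G(\tau_\xi(\eta))=R_G(\xi)+R_{G_\xi}(\eta)$ \cite[Lemme 7]{Gi2}.

\noindent (R4) If $G$ is split of type $\sE_6$ or $\sE_7$, then $R_G$ has trivial kernel
\cite{Ga}, \cite{Ch1}.

\subsection*{Admissible tori}
Let $L=F(\sqrt d)$ be a quadratic extension with nontrivial automorphism $\sigma$. A maximal
$F$-torus is \emph{admissible} if it splits over $L$ and $\sigma$ acts on its characters as $-1$.

\begin{lemma}\label{L:Adm}
Let $G$ be an $F$-group of type $\sE$ that splits over $L$.

{\rm (1)} If $G$ is of inner type $\sE_6$, then it is isotropic. Otherwise it contains an
admissible torus.

{\rm (2)} If $T\subset G$ is admissible, then $H^1(L/F,G)$ is the image of $H^1(F,T)$.
\end{lemma}

\begin{proof}
(1) Let $\mathscr{B}$ be the variety of Borel subgroups of $G$. The Weil restriction
$\mathrm{R}_{L/F}(\mathscr{B}_L)$ is a rational variety. The condition that $B$ be opposite to
$\sigma(B)$ defines a nonempty open subset of it, which therefore has an $F$-point. For such a
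$B$, the torus $T=B\cap\sigma(B)$ is defined over $F$ and splits over $L$. Since $\sigma$
interchanges positive and negative roots, it acts as $w_0s$, where $w_0$ is the longest element of
the Weyl group and $s$ is the action of $\sigma$ on the Dynkin diagram. This equals $-1$ except in
inner type $\sE_6$. There it equals $w_0$, which fixes a nonzero character.

(2) Classes from $T$ are trivial over $L$ by Hilbert's Theorem 90. Conversely, let $P$ be a
$G$-torsor that is trivial over $L$, and let $B\supset T_L$ be a Borel subgroup. As $\sigma(B)$ is
opposite to $B$, the natural map $P/T\to \mathrm{R}_{L/F}(P_L/B)$ is an open immersion into a
rational variety. Hence $P/T$ has an $F$-point.
\end{proof}

\subsection*{Structure constants}
In the rest of this section and in \S\S\ref{S:Steps}--\ref{S:Herm}, we fix a group $G$ of type
$\sE_r$ with an admissible torus $T$. We identify roots with coroots. The cocharacter lattice $Y$
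of $T$ is then the root lattice, with $(\alpha,\alpha)=2$ for all roots $\alpha$. The space
$\oY=Y/2Y$ carries the quadratic form $q(u)=(u,u)/2 \bmod 2$, whose polar form is
$(u,w)\bmod 2$.

Let $T_1$ be the norm one torus of $L/F$, and set
$C=H^1(F,T_1)=F^\times/N_{L/F}(L^\times)$. Then
$$
T=Y\otimes T_1\qquad\text{and}\qquad H^1(F,T)=\oY\otimes C,
$$
where $u\otimes x$ is the class of the cocycle $\sigma\mapsto u(x)$. We write $H^1(F,T)$
additively. Define a pairing $H^1(F,T)\times\oY\to C$ by
$\langle u\otimes x,w\rangle=x^{(u,w)}$.

For a root $\alpha$, the subgroup $G^\alpha$ generated by the root subgroups of $\pm\alpha$ is
defined over $F$. It is isomorphic to $\SL_1(Q_\alpha)$, where $Q_\alpha=(d,c_\alpha)$ for some
$c_\alpha\in C$. Explicitly, $\sigma$ acts on $G^\alpha(L)=\SL_2(L)$ entrywise, followed by
conjugation by $\left(\begin{smallmatrix}0&c_\alpha\\1&0\end{smallmatrix}\right)$. An element
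$t\in T(L)$ acts on $G^\alpha$ as $\mathrm{diag}(\alpha(t),1)$. Thus twisting by
$\xi\in H^1(F,T)$ preserves the torus $T$ and replaces $c_\alpha$ by
$c_\alpha\langle\xi,\alpha\rangle$.

Fix a system of simple roots. Let $\kappa\colon\oY\to C$ be the homomorphism with
$\kappa(\alpha)=-c_\alpha$ for $\alpha$ simple, and put
$$
c(u)=(-1)^{q(u)}\kappa(u),\qquad c_\xi(u)=c(u)\langle\xi,u\rangle .
$$
Thus $c_\xi$ is the function $c$ of the group $G_\xi$.

\begin{prop}\label{P:Formula}
For $\xi\in H^1(F,T)$, $u\in\oY$ and $x\in F^\times$, we have
\begin{equation}\label{E:Formula}
R_G(\xi+u\otimes x)=R_G(\xi)+(d,c_\xi(u),x).
\end{equation}
Furthermore, $Q_\alpha\simeq(d,c(\alpha))$ for every root $\alpha$.
\end{prop}

\begin{proof}
If $u$ is a simple root, \eqref{E:Formula} follows from (R1)--(R3). Suppose that it holds for $u$
and for $w$, with arbitrary $\xi$. Then
$$
R_G(\xi+u\otimes x+w\otimes x)-R_G(\xi)=\big(d,\;c_\xi(u)\,c_\xi(w)\,x^{(u,w)},\;x\big).
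$$
We have $(x,x)=(-1,x)$ and $c_\xi(u+w)=(-1)^{(u,w)}c_\xi(u)c_\xi(w)$, so the formula holds for
$u+w$. This proves \eqref{E:Formula}.

For a root $\alpha$, compute $R_G(\alpha\otimes t)$ over the rational function field $F(t)$, once
by \eqref{E:Formula} and once by (R1) and (R2). We get $(d,c(\alpha),t)=[Q_\alpha]\cup(t)$. Taking
residues at $t=0$ gives the last assertion.
\end{proof}

\section{Modifications that preserve a torsor}\label{S:Steps}

We call the passage from $\xi$ to $\xi+u\otimes x$ a \emph{step along $u$} if
$(d,c_\xi(u),x)=0$. By \eqref{E:Formula}, steps preserve the Rost invariant. We will show that
under (U) they also preserve the image in $H^1(F,G)$, provided that $u$ is not in the radical of
the bilinear form on $\oY$.

We need the orbits of the Weyl group $W$ on $\oY$ (cf.\ \cite[Ch.~VI, \S4, Exercises 1--3]{Bou}).
The radical is zero for $r=6,8$. For $r=7$ it is spanned by one vector, on which $q=1$. The
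vectors outside the radical form two orbits. Those with $q=1$ are the classes of roots; there are
$36$, $63$, $120$ of them for $r=6,7,8$. Those with $q=0$ number $27$, $63$, $135$.

We also need the norm principle of Gille and Merkurjev (\cite[Th\'eor\`eme II.3.2]{Gi1},
\cite{Me}), in the following form. Let $H\to H'$ be a central isogeny of semisimple $F$-groups with
kernel $\mu$, and let $M/F$ be a finite separable extension such that the variety $H'_M$ is
rational. Then corestriction takes the image of the connecting map $H'(M)\to H^1(M,\mu)$ into the
image of $H'(F)\to H^1(F,\mu)$.

\begin{prop}\label{P:Steps}
A step along $u$ does not change the image in $H^1(F,G)$ in each of the following cases:

{\rm (1)} $u$ is the class of a root;

{\rm (2)} $u$ is not in the radical of $\oY$, and $F$ satisfies {\rm (U)}.
\end{prop}

\begin{proof}
Replacing $G$ by $G_\xi$, we may assume that $\xi=0$. So $x$ is a reduced norm from
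$Q=(d,c(u))$, and we must show that $u\otimes x$ is trivial in $H^1(F,G)$.

(1) If $u=\alpha$, then $Q\simeq Q_\alpha$. The class $\alpha\otimes x$ comes from the class of $x$
in $H^1(F,G^\alpha)=F^\times/\Nrd(Q^\times)$, which is trivial.

(2) By (1), we may assume that $q(u)=0$. The Dynkin diagram contains a subdiagram of type
$\mathsf{D}_5$. Write the corresponding roots as $\pm\varepsilon_i\pm\varepsilon_j$, and put
$\alpha_\pm=\varepsilon_1\pm\varepsilon_2$. The vector $\alpha_++\alpha_-=2\varepsilon_1$ has
square length $4$, so its class in $\oY$ is nonzero and has $q=0$. After moving the subsystem by
an element of $W$, we may assume that $u=2\varepsilon_1$.

Let $H\subset G$ be generated by the root subgroups of this subsystem. It is defined over $F$
because $\sigma$ acts as $-1$. It is simply connected because $H_L$ is the derived group of a Levi
subgroup of $G_L$. Hence $H=\mathrm{Spin}(A,\tau)$ for a central simple algebra $A$ of degree $10$
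with an orthogonal involution $\tau$. The kernel of the vector representation
$H\to H'=\mathrm{SO}(A,\tau)$ is the subgroup $\mu_2$ generated by $u(-1)$. The inclusion
$\mu_2\subset T_1$ induces the projection $F^\times/F^{\times2}\to C$. Therefore $u\otimes x$ is
the image of $(x)\in H^1(F,\mu_2)$, and it suffices to show that $(x)$ lies in the image of
$H'(F)$.

We first determine $A$. Over $L$, the restriction of the vector representation to
$G^{\alpha_+}\times G^{\alpha_-}$ is the sum of a trivial representation and one copy of the
tensor product of the two standard representations. The projection onto the latter summand is an
idempotent $e\in A$, and $eAe\simeq Q_{\alpha_+}\otimes Q_{\alpha_-}$. As
$(\alpha_+,\alpha_-)=0$, Proposition \ref{P:Formula} gives
$$
[A]=(d,\,c(\alpha_+)c(\alpha_-))=(d,c(u))=[Q].
$$

Since $x$ is a reduced norm from $Q$, there is an extension $M/F$ of degree $\leqslant2$ that
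splits $A$, and an element $y\in M^\times$ with $x=N_{M/F}(y)$. Then $H'_M=\mathrm{SO}(\varphi)$
for a quadratic form $\varphi$ of dimension $10$, and this is a rational variety. By (U), the form
$\varphi\perp-y\varphi$ of dimension $20$ is isotropic. So $y$ is a ratio of two nonzero values of
$\varphi$, hence is the spinor norm of a product of two reflections. Thus $(y)$ lies in the image
of $H'(M)$. By the norm principle, $(x)$ lies in the image of $H'(F)$.
\end{proof}

\section{A description by hermitian forms}\label{S:Herm}

Hermitian forms are taken with respect to $L/F$ and are nondegenerate. For
$h=\langle b_1,\dots,b_m\rangle$ we put $\det h=b_1\cdots b_m\in C$. The trace form of $h$ is the
quadratic form $\tilde h=\langle1,-d\rangle\otimes\langle b_1,\dots,b_m\rangle$. By Jacobson's
theorem \cite[Ch.~10, \S1]{Sch}, $h$ is determined by $\tilde h$, and $h$ is isotropic if and only
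if $\tilde h$ is. Hence under (U) every hermitian form of rank $>8$ is isotropic.

Two remarks will be used repeatedly. If $h$ and $h'$ have the same rank and determinant, then
$\tilde h-\tilde h'\in I^3$. If $h$ and $h'$ are nonzero and $h\perp-h'$ is isotropic, then $h$
and $h'$ have a common nonzero value.

\subsection*{The form attached to a cocycle}
Put $n=r+1$. Consider the subspace of $\F_2^n$ formed by the characteristic vectors $\one_I$ of the
subsets $I\subset\{1,\dots,n\}$ of even cardinality. The dot product on it is alternating. Its
radical is zero for $n=7,9$, and is spanned by $\one_{\{1,\dots,8\}}$ for $n=8$. Alternating forms
are classified by dimension and rank, so we may identify $\oY$ with this subspace, compatibly with
the bilinear forms. The identification need not be induced by a root subsystem. Note that $\one_I$
is not in the radical when $|I|=2$ or $4$.

For $r=8$ we make a particular choice. The root lattice of a subsystem $\mathsf{A}_8$ has index
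$3$ in $Y$. It therefore gives an identification in which every $\one_I$ with $|I|=2$ is the class
of a root.

The function $\one_I\mapsto|I|/2 \bmod 2$ is a quadratic form with the same polar form as $q$.
Hence $\one_I\mapsto(-1)^{|I|/2}c(\one_I)$ is a homomorphism $\oY\to C$. It extends to $\F_2^n$,
because $C$ has exponent $2$. So there are $a_1,\dots,a_n\in F^\times$ with
$c(\one_I)=(-1)^{|I|/2}\prod_{i\in I}a_i$.

Now $H^1(F,T)=\oY\otimes C$ is the group of tuples $\xi=(x_1,\dots,x_n)\in C^n$ with product $1$.
We set $h_\xi=\langle a_1x_1,\dots,a_nx_n\rangle$. Then
\begin{equation}\label{E:Disc}
c_\xi(\one_I)=(-1)^{|I|/2}\prod_{i\in I}a_ix_i .
\end{equation}
Every diagonal form of rank $n$ and determinant $\det h_0$, with entries read in $C$, equals
$h_\xi$ for a unique $\xi$. Adding $\one_I\otimes x$ to $\xi$ multiplies the entries indexed by
$I$ by $x$.

\begin{lemma}\label{L:Arason}
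For every $\xi\in H^1(F,T)$ we have $R_G(\xi)=e_3(\tilde h_\xi-\tilde h_0)$.
\end{lemma}

\begin{proof}
The elements $\one_{\{i,j\}}\otimes x$ generate $H^1(F,T)$. Let $b_i,b_j$ be the corresponding
entries of $h_\xi$. Adding such an element to $\xi$ changes the Witt class of $\tilde h_\xi$ by
$\langle1,-d\rangle\otimes\langle b_i,b_j\rangle\otimes\langle x,-1\rangle$, whose Arason
invariant is $(d,-b_ib_j,x)$. By \eqref{E:Formula} and \eqref{E:Disc}, the Rost invariant changes
by the same amount.
\end{proof}

\subsection*{Two lemmas on hermitian forms}
The first lemma is Witt's chain equivalence argument.

\begin{lemma}\label{L:Chain}
If $h_\xi\simeq h_\eta$, then $\eta$ is obtained from $\xi$ by steps along vectors $\one_I$ with
$|I|=2$.
\end{lemma}

\begin{proof}
Let $b_i$ and $b_i'$ be the entries of $h_\xi$ and $h_\eta$. If $e$ is a nonzero value of
$\langle b_i,b_j\rangle$, then $x=e/b_i$ is a reduced norm from $(d,-b_ib_j)$. Thus a step along
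$\one_{\{i,j\}}$ replaces $(b_i,b_j)$ by $(e,eb_j/b_i)$, and it preserves the isometry class.

Among all tuples $(b_i)$ reachable by such steps, choose one admitting a representation
$b_1'=\sum b_iN_{L/F}(y_i)$ with the fewest nonzero $y_i$. Suppose that two of them, $y_i$ and
$y_j$, are nonzero. Then $e=b_iN_{L/F}(y_i)+b_jN_{L/F}(y_j)$ is nonzero by minimality, and one
further step shortens the representation, a contradiction. So $b_1'=b_i$ in $C$ for some $i$.
After one more step if $i\neq1$, we have $b_1=b_1'$ in $C$. By Witt cancellation, the argument can
be repeated with the indices $2,\dots,n$.
\end{proof}

The second lemma is a hermitian counterpart of Wadsworth's similarity theorem for quadratic forms
of dimension four \cite{Wa}.

\begin{lemma}\label{L:Four}
Let $g$ and $g'$ be hermitian forms of rank $4$ with the same determinant $\Delta$, and suppose
that $e_3(\tilde g-\tilde g')=0$. Then $g'\simeq xg$ for some $x\in F^\times$ with
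$(d,\Delta,x)=0$.
\end{lemma}

\begin{proof}
After scaling both forms, we may assume that $g=\langle1,b_2,b_3,b_4\rangle$ and
$\Delta=b_2b_3b_4$. Put
$$
\rho=\langle1,b_2\rangle\otimes\langle1,b_3\rangle,\qquad
\beta=\langle b_4,-b_2b_3\rangle\simeq b_4\langle1,-\Delta\rangle,\qquad
\psi=g'\perp-\beta .
$$
The form $g$ is Witt equivalent to $\rho\perp\beta$, and $\tilde g\equiv\tilde g'$ modulo $I^4$.
Hence the $12$-dimensional form $\tilde\psi$ is congruent modulo $I^4$ to the $3$-fold Pfister form
$\tilde\rho$. By the Arason--Pfister theorem, $\tilde\psi$ is hyperbolic over every field that
splits $\tilde\rho$. If $\tilde\psi$ were anisotropic, then $\tilde\rho$ would be anisotropic and
$\tilde\psi$ would be a multiple of it. This is impossible, as $8\nmid12$.

So $g'$ and $\beta$ have a common nonzero value. It has the form $b_4x$, where $x$ is a reduced
norm from $(d,\Delta)$. We obtain
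$$
e_3(x\tilde g-\tilde g')=e_3(x\tilde g-\tilde g)=(d,\Delta,x)=0 .
$$
Thus the $16$-dimensional form $x\tilde g\perp-\tilde g'$ lies in $I^4$. It is isotropic, since
both $xg$ and $g'$ represent $b_4x$. It is therefore hyperbolic, and $g'\simeq xg$.
\end{proof}

\section{Proof of Theorem 2}\label{S:Pf2}

\subsection*{Part (a)}
By Lemma \ref{L:Adm}, the group $G$ has an admissible torus $T$, and $H^1(L/F,G)$ is the image of
$H^1(F,T)$. By \eqref{E:Formula}, $R_G$ maps this set into the kernel of $H^3(F)\to H^3(L)$.

Suppose that $\xi,\xi'\in H^1(F,T)$ satisfy $R_G(\xi)=R_G(\xi')$. By (U), any two hermitian forms
of rank $\geqslant5$ have a common nonzero value. Splitting off common values one at a time, we
find
$$
h_\xi\simeq g\perp f,\qquad h_{\xi'}\simeq g'\perp f,\qquad
\mathrm{rank}\,g=\mathrm{rank}\,g'=4 .
$$
The forms $g$ and $g'$ have the same determinant $\Delta$, and $e_3(\tilde g-\tilde g')=0$ by
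Lemma \ref{L:Arason}. Lemma \ref{L:Four} gives $g'\simeq xg$ with $(d,\Delta,x)=0$.

Diagonalize $g$ and $f$, and let $\eta$ be the class for which $h_\eta$ is the resulting diagonal
form $g\perp f$. Put $I=\{1,2,3,4\}$ and $\eta'=\eta+\one_I\otimes x$. By \eqref{E:Disc} we have
$c_\eta(\one_I)=\Delta$, so the passage from $\eta$ to $\eta'$ is a step. Also
$h_\xi\simeq h_\eta$ and $h_{\eta'}\simeq h_{\xi'}$. By Lemma \ref{L:Chain}, the classes $\xi$ and
$\xi'$ are joined by steps along vectors outside the radical. By Proposition \ref{P:Steps}, they
have the same image in $H^1(F,G)$. This proves injectivity.

Now let $\theta\in H^3(F)$ vanish over $L$. By Arason's exact sequence \cite{Ar} and Merkurjev's
theorem, $\theta=\sum_j(d,s_j,t_j)$ for some $s_j,t_j\in F^\times$. Let $f$ be the orthogonal sum
of the hermitian forms $\langle1,-s_j\rangle\otimes\langle1,-t_j\rangle$, so that
$e_3(\tilde f)=\theta$. The anisotropic part of $h_0\perp f$ has rank $\leqslant8$, and this rank
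has the parity of $n$. As $n\geqslant7$, the form $h_0\perp f$ is Witt equivalent to a form of
rank $n$. The latter has determinant $\det h_0$, so it is isometric to some $h_\xi$. Then
$R_G(\xi)=\theta$ by Lemma \ref{L:Arason}. \hfill$\Box$

\subsection*{Changing the quadratic extension}
The next lemma allows us to compare groups that are split by different extensions.

\begin{lemma}\label{L:Split}
Assume that quadratic forms of dimension $>16$ over $F$ are isotropic. Let $G$ be split of type
$\sE$, and let $\xi\in Z^1(F,G)$. If $R_G(\xi)=0$ and $G_\xi$ is quadratically split, then the
class of $\xi$ is trivial.
\end{lemma}

\begin{proof}
By (R4), only type $\sE_8$ has to be considered. Then $G=\mathrm{Aut}(G)$, so there is nothing to
prove if $G'=G_\xi$ is split. Otherwise $G'$ has an admissible torus for some quadratic extension,
and we apply \S\ref{S:Herm} to $G'$.

The form $h_0$ has rank $9$, so it is isotropic. Hence $h_0\simeq h_\eta$, where the first two
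entries of $h_\eta$ are $1$ and $-1$. All vectors $\one_I$ with $|I|=2$ are classes of roots, so
Lemma \ref{L:Chain} and Proposition \ref{P:Steps}(1) show that $G'_\eta\simeq G'$. For a root
$\alpha$ with class $\one_{\{1,2\}}$ we have $c_\eta(\alpha)=1$. Thus the corresponding subgroup of
$G'_\eta$ is a split $\SL_2$.

It follows that $G'$ has an $F$-cocharacter that is geometrically conjugate to a coroot. Hence it
has a parabolic $F$-subgroup with semisimple part of type $\sE_7$, and $\xi$ comes from the
corresponding split Levi subgroup of $G$. The quotient of this Levi subgroup by its derived group
is $\mathbb{G}_m$. By Hilbert's Theorem 90, $\xi$ comes from the derived group, which is split and
simply connected of type $\sE_7$. Now apply (R1) and (R4).
\end{proof}

\subsection*{Part (b)}
By (R3), the hypothesis is symmetric in $G$ and $G'$. In view of Lemma \ref{L:Split}, we may assume
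that neither group is split. Let $L$ be a quadratic extension that splits $G$. Lemma
\ref{L:Split}, applied over $L$, shows that the class of $\xi$ lies in $H^1(L/F,G)$. Unless $G$ is
of inner type $\sE_6$, part (a) shows that this class is trivial.

Suppose that $G$, hence also $G'$, is of inner type $\sE_6$. Both groups are isotropic by Lemma
\ref{L:Adm}. By Tits's classification \cite{Ti}, the anisotropic kernel of each is of type
$\mathsf{D}_4$ or $\mathsf{A}_2\times\mathsf{A}_2$. The second case involves a division algebra of
degree $3$ and cannot occur for a quadratically split group. In the first case the group is
determined by an octonion division algebra, and it splits over exactly the same fields as that
algebra. By (R4), any field that splits one of $G$, $G'$ splits the other. So the norm forms of
the two octonion algebras are anisotropic $3$-fold Pfister forms with the same splitting fields.
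They are therefore isometric, and $G\simeq G'$.

The final assertion of Theorem 2 follows from (a), (b) and (R3), applied to twists of the split
group of type $\sE_8$. \hfill$\Box$

\section{Ramification of the Rost invariant}\label{S:Ram}

In this section, $X$ is a smooth irreducible variety over a field $k$ that is either finite or
$p$-adic. As before, $K=k(X)$ and $V=V(X)$.

\subsection*{Unramified cohomology}
The following facts are known. For finitely generated fields, the finiteness of the unramified
Brauer group is proved in \cite[Theorem 2 and Appendix]{CRR1}. We use the \'etale argument of that
Appendix, which is attributed there to Colliot-Th\'el\`ene.

\begin{lemma}\label{L:Unram}
{\rm (1)} The groups $H^1(K)_V$, $H^2(K)_V$ and $\Pic(X)/2\Pic(X)$ are finite.

{\rm (2)} The finiteness of $H^3(K)_V$ depends only on $K/k$, and not on the model $X$.
\end{lemma}

\begin{proof}
(1) The groups $H^i_{\text{\'et}}(X,\Z/2\Z)$ are finite, by the Hochschild--Serre spectral
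sequence. By purity \cite{CT}, we have $H^1(K)_V=H^1_{\text{\'et}}(X,\Z/2\Z)$, and $H^2(K)_V$ is
the $2$-torsion of $\Br(X)$. The Kummer sequence exhibits $H^2_{\text{\'et}}(X,\Z/2\Z)$ as an
extension of the latter group by $\Pic(X)/2\Pic(X)$.

(2) It suffices to compare $X$ with a dense open subset $U$. Let $D_1,\dots,D_m$ be the prime
divisors contained in $X\setminus U$. Let $D_i^\circ$ be the smooth locus of
$D_i\setminus\bigcup_{j\neq i}D_j$. The residue maps form a complex, so the residue along $D_i$ of
a class in $H^3(K)_{V(U)}$ is unramified on $D_i^\circ$. Thus $H^3(K)_{V(U)}/H^3(K)_V$ embeds in
$\bigoplus_iH^2(k(D_i))_{V(D_i^\circ)}$, which is finite by (1).
\end{proof}

\subsection*{A local lemma}
Let $v\in V$, with residue field $k(v)$, and let $\cO_v$ be the valuation ring of $K_v$. We fix a
coefficient field, so that $\cO_v=k(v)[[\pi]]$. By Hensel's lemma, every semisimple group scheme
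$\cG$ over $\cO_v$, and every $\cG$-torsor, is obtained by base change from $k(v)$. Hence the Rost
invariant of the generic fiber of a $\cG$-torsor comes from $k(v)$. Likewise, for a group with
good reduction, the Tits class and the extension over which the group becomes inner are
unramified at $v$.

\begin{lemma}\label{L:Local}
Let $G$ be a $K_v$-group of type $\sE$ with center $Z$ and with a reductive model $\cG$. Let
$\xi\in Z^1(K_v,G)$ be such that $G_\xi$ has good reduction. Then there is $z\in H^1(K_v,Z)$ such
that the class $z\cdot\xi$ comes from $H^1(\cO_v,\cG)$.
\end{lemma}

\begin{proof}
Let $\cG'$ be a reductive model of $G_\xi$. The quotient of the scheme
$\mathrm{Isom}(\cG,\cG')$ by the adjoint group $\cG_{\mathrm{ad}}$ is finite \'etale over $\cO_v$.
Its $K_v$-point determined by $\xi$ therefore extends to $\cO_v$. The fiber over this point is a
$\cG_{\mathrm{ad}}$-torsor whose generic fiber is the image of $\xi$.

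The obstruction to lifting this torsor to $\cG$ lies in $H^2(\cO_v,\mathscr{Z})$, where
$\mathscr{Z}$ is the center of $\cG$. It vanishes over $K_v$. The map
$H^2(\cO_v,\mathscr{Z})\to H^2(K_v,Z)$ is injective, as the order of $Z$ is invertible in $\cO_v$.
So the torsor lifts. The generic fiber of the lift and the class of $\xi$ have the same image in
$H^1(K_v,G_{\mathrm{ad}})$, hence differ by an element of $H^1(K_v,Z)$.
\end{proof}

\begin{prop}\label{P:Global}
Let $G$ and $G'$ be quadratically split $K$-groups of type $\sE$ with good reduction at all
$v\in V$, and suppose that $G'$ is the twist of $G$ by a cocycle in $Z^1(K,G)$. In type $\sE_7$,
assume that $\Pic(X)=2\Pic(X)$. Then $G'\simeq G_\xi$ for some $\xi\in Z^1(K,G)$ such that
$R_G(\xi)$ is killed by $4$ and is unramified at all $v\in V$. If a single extension of degree
$\leqslant2$ splits both groups, then $R_G(\xi)\in H^3(K)_V$.
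\end{prop}

\begin{proof}
Let $\xi$ be any cocycle with $G'\simeq G_\xi$. Over a field that splits both groups, its class
comes from the center $Z$. It is then trivial, because $Z$ lies in a split torus. By restriction
and corestriction, $R_G(\xi)$ is killed by $4$, and by $2$ under the last hypothesis.

For $v\in V$, choose $z_v$ as in Lemma \ref{L:Local}. Since $G$ and $\xi$ extend to a dense open
subset of $X$, we may take $z_v$ trivial for almost all $v$. In type $\sE_8$ the center is trivial
and we are done.

In type $\sE_6$, property (R3) shows that $z\mapsto R_G(z\cdot\xi)-R_G(\xi)$ is a homomorphism on
$H^1(K_v,Z)$, a group of exponent $3$. So over $K_v$ the class $R_G(\xi)$ is the $2$-primary
component of $R_G(z_v\cdot\xi)$. It comes from $k(v)$ and is unramified.

In type $\sE_7$, write $z_v=(y_v)$ with $y_v\in K_v^\times$. As $\Pic(X)=2\Pic(X)$, there is
$y\in K^\times$ with $v(y)\equiv v(y_v)\pmod2$ for all $v\in V$. Then $(y/y_v)$ comes from
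$H^1(\cO_v,\mu_2)$, so $(y)\cdot\xi$ comes from a torsor over $\cO_v$ for every $v\in V$. We
replace $\xi$ by $(y)\cdot\xi$, which does not change $G_\xi$.
\end{proof}

\section{Proofs of Theorems 1 and 3}\label{S:Pf13}

In both theorems $K$ satisfies (U). For $p$-adic surfaces this is Leep's theorem \cite{Le}, and for
threefolds over finite fields it holds because $K$ is a $C_4$-field. By Theorem 2(b) and (R3), two
quadratically split groups $G_\xi$ and $G_{\xi'}$ are isomorphic whenever $R_G(\xi)=R_G(\xi')$.

\subsection*{Proof of Theorem 3}
Let $G'$ run through the groups to be counted.

In type $\sE_8$, let $G$ be the split group. By Proposition \ref{P:Global}, we have
$G'\simeq G_\xi$ with $R_G(\xi)\in H^3(K)_V$. This leaves at most $n_3$ possibilities.

In type $\sE_6$, the quasi-split inner form $G$ of $G'$ is determined by an element of $H^1(K)_V$.
It has good reduction at all $v\in V$, and it splits over every field that splits $G'$. The Tits
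class of $G'$ is killed by $3$ and by $2$, so it vanishes. Hence $G'$ is the twist of $G$ by a
cocycle with values in $G$. Proposition \ref{P:Global} now gives the bound $n_1n_3$.

In type $\sE_7$, assume first that $\Pic(X)=2\Pic(X)$. The Tits class of $G'$ lies in $H^2(K)_V$.
For each class that occurs, fix one group $G$ of our family with that class. Every $G'$ with the
same class is the twist of $G$ by a cocycle with values in $G$. By Proposition \ref{P:Global}, we
may take the Rost invariant of this cocycle in the group of unramified classes killed by $4$.
Multiplication by $2$ maps that group to $H^3(K)_V$ with kernel $H^3(K)_V$, so its order is at most
$n_3^2$. We obtain the bound $n_2n_3^2$.

In general, $\Pic(X)/2\Pic(X)$ is finite, so it becomes trivial after finitely many divisors are
removed from $X$. This only enlarges the family of groups, and $n_2$, $n_3$ remain finite by Lemma
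\ref{L:Unram}. \hfill$\Box$

\subsection*{Proof of Theorem 1}
In case (i), the finiteness of $H^3(K)_V$ is proved in \cite{IR}, as the cohomological input for
Theorem 1.4 of that paper. In case (ii), Parimala and Suresh \cite{PS} proved that no nonzero class
in $H^3(K,\Q_2/\Z_2(2))$ is unramified at all discrete valuations of $K$. By purity \cite{CT}, it
follows that $H^3(K)_{V(X')}=0$ for a smooth projective model $X'$ of $K$. Hence $H^3(K)_V$ is
finite by Lemma \ref{L:Unram}(2). In both cases the first assertion follows from Theorem 3.

Now let $G$ be a quadratically split $K$-group of type $\sE$. It contains a maximal $K$-torus that
splits over an extension of degree $\leqslant2$, as in the proof of Lemma \ref{L:Adm}. Every group
in $\gen_K(G)$ contains an isomorphic maximal torus, so it is also quadratically split. After
shrinking $X$, all groups in $\gen_K(G)$ have good reduction at all $v\in V$. This follows from
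\cite[Theorem 1.5]{IR} in case (i), and from \cite[Corollary 1.2]{CRR3} in case (ii). The first
assertion, applied to the smaller model, shows that $\gen_K(G)$ is finite. \hfill$\Box$

\section{Examples}\label{S:Ex}

\subsection*{Projective conic bundles}
Let $X$ be as in Theorem 1(ii), and suppose that $X$ is projective. Then $n_3=1$. By the proof of
Theorem 3, a quadratically split $K$-group with good reduction at all $v\in V$ is split if it has
type $\sE_8$, and quasi-split if it has type $\sE_6$.

\subsection*{Type $\mathsf{A}$}
Let $F=\C(t_0,\dots,t_3)$, a $C_4$-field, and let $L=F(\sqrt{t_0})$. The hermitian form
$h=\bigotimes_{i=1}^3\langle1,-t_i\rangle$ has rank $8$ and determinant $1$, and $\tilde h$ is an
anisotropic $4$-fold Pfister form. So $h$ defines a nontrivial torsor under the quasi-split group
$\mathrm{SU}_8$. This torsor is split by $L$, and its Rost invariant is $e_3(\tilde h)=0$. Thus
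the analogue of Theorem 2 fails in type ${}^2\mathsf{A}_7$.

\subsection*{Type $\sE_8$ over a $C_5$-field}
Groups of the following kind are well known (cf.\ \cite{GS}), and we give a direct verification.
Let $F=\C(t_0,\dots,t_4)$. Over every finite extension of $F$, quadratic forms of dimension $>32$
are isotropic.

Let $\mathfrak g$ be the complex Lie algebra of type $\sE_8$, with Cartan subalgebra $\mathfrak t$,
root vectors $X_\alpha$ and Chevalley involution $\omega$. Twisting the split group by $\omega$
along $L=F(\sqrt{t_0})$ gives a group $G$ with an admissible torus. Both are defined over the
$C_1$-field $\C(t_0)$, so $G$ is split and $c=1$. Let $\Lambda\subset\oY$ be a subspace of
dimension $4$ on which $q$ vanishes, so that $\Lambda^\perp=\Lambda$. Choose a basis
$u_1,\dots,u_4$ of $\Lambda$ and put $\xi=\sum u_i\otimes t_i$. By \eqref{E:Formula}, we have
$R_G(\xi)=0$.

We claim that $G_\xi$ is anisotropic. The commuting involutions $\omega,u_1(-1),\dots,u_4(-1)$
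decompose $\mathfrak g$ into eigenspaces $\mathfrak g_\chi$ indexed by $\chi\in\{0,1\}^5$, and
$$
\mathrm{Lie}(G_\xi)=\bigoplus_\chi\mathfrak g_\chi\otimes F\sqrt{t_0^{\chi_0}\cdots t_4^{\chi_4}} .
$$
No root has its class in $\Lambda$, so $\mathfrak g_\chi\subset\mathfrak t$ when
$\chi_1=\dots=\chi_4=0$. Any other $\mathfrak g_\chi$ is spanned by elements
$X_\alpha\pm X_{-\alpha}$, with the classes of the roots $\alpha$ in one coset of $\Lambda$. Two
such roots $\alpha\neq\pm\beta$ satisfy $q(\alpha+\beta)=0$, so they are orthogonal. The spanning
elements are therefore semisimple and commute. Thus every $\mathfrak g_\chi$ consists of
semisimple elements.

Suppose that $\mathrm{Lie}(G_\xi)$ contains a nonzero nilpotent element. Its leading coefficient
for the lexicographic valuation in $t_0,\dots,t_4$ is then a nonzero nilpotent element of a single
$\mathfrak g_\chi$, a contradiction. So $G_\xi$ is anisotropic, and Theorem 2 becomes false if $16$
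is replaced by $32$ in (U).

\end{document}
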